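# On averagely trapped surfaces and black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A positive average of the product of the null expansions does not signal a black hole, since it occurs on collapsing light fronts in flat space-time. Suitably weighted and truncated averages do. If they are positive on a 2-surface which is reached by a smooth ingoing light front from an untrapped surface, then the dominant energy condition forces the front to contain a trapped surface. The weights and the truncation depend on the 2-surface alone, and no bound on the shear or curvature along the front is needed. For stable, nearly marginal surfaces the criterion is sharp.

The singularity theorem of Penrose (1965) starts from a closed 2-surface whose null expansions $\theta_\pm$ are negative at every point. Hartle and Wilkins (1973) and Bizon and Malec (1989) proposed averaged versions of this condition. Hayward (1993) showed that these depend on the scaling of the null normals. He replaced them by the invariant condition $\int\theta_+\theta_->0$, which he related to the isoperimetric inequality for the Hawking mass, and left open whether averaged trapping has any bearing on black holes. This note shows that his condition does not imply the existence of a trapped surface, and gives an invariant averaged condition which does.

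Later existence theorems need more than averaged information about one surface. Andersson and Metzger (2009) and Eichmair (2009) find a marginal surface in a spatial slice, given an untrapped outer barrier and a pointwise outer trapped inner barrier. Roesch and Scheuer (2022) do so in a null hypersurface, again with a pointwise inner barrier, under a condition on its shear and curvature. The criteria of Schoen and Yau (1983) and Yau (2001) involve the size of a 3-dimensional region. The closest idea is that of Klainerman, Luk and Rodnianski (2014), developed by An and Han (2020) and An and He (2023), who deform a partly trapped sphere into a trapped or marginal one along an ingoing null hypersurface. That hypersurface must be close to an explicit model, with control of derivatives. Below, the inner barrier need only be trapped on average, and the energy condition replaces all estimates on the hypersurface.

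Firstly, some conventions. Let $S$ be a compact connected orientable spatial 2-surface in a smooth 4-dimensional space-time, with metric $g$, area form $\mu$, area $A$ and Gauss curvature $K$. Its future null normals $n_\pm$ satisfy $n_+\cdot n_-=-1$. Put
$$q=\theta_+\theta_-,\qquad \omega(X)=n_+\cdot\nabla_Xn_- .$$
A boost $n_-\mapsto\lambda n_-$ leaves $q$ unchanged and sends $\omega$ to $\omega-d\log\lambda$. A surface is *trapped* if $\theta_\pm<0$, *marginal* if $\theta_+=0>\theta_-$, and *untrapped* if $\theta_+>0>\theta_-$. Vectors and 1-forms are identified by the metric.

A *collapsing front* ending at $S$ is a smooth null hypersurface $N\cong S\times[0,1]$, generated by $n_-$, whose future boundary is $S$ and whose past boundary is untrapped. The Einstein tensor $G$ is required to obey the dominant energy condition on $N$, namely $G(X,Y)\ge0$ for future causal $X,Y$.

Foliate $N$ by an affine parameter increasing to the past, with tangent $-n_-$, and denote its Lie derivative by a prime. Write $g'=2\chi$ and $\vartheta=\operatorname{tr}\chi=-\theta_-$, so that $\mu'=\vartheta\mu$. The standard focusing, Damour and cross-focusing equations (see Gourgoulhon and Jaramillo 2006) are
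$$\vartheta'=-|\chi|^2-\Phi,\tag{1}$$
$$\omega'=-\vartheta\omega+\operatorname{div}\chi-d\vartheta+J,\tag{2}$$
$$(\mu\theta_+)'=\mu\,(K+\operatorname{div}\omega-|\omega|^2-\Pi),\tag{3}$$
where $\Phi=G(n_-,n_-)$, $\Pi=G(n_-,n_+)$, and $J$ is the restriction of $G(n_-,\cdot)$ to the leaf.

By (1), $\vartheta>0$ throughout a collapsing front. The boost on $S$ can therefore be fixed by $\theta_-=-1$, and this is assumed from now on. Then $\omega$ is an invariant of $S$, and $\theta_+=-q$. Let $s$ be the corresponding affine parameter, with $s=0$ on $S$ and $s=s_1$ on the past boundary. A section of $N$ is a graph $s=f$, and its outgoing expansion is
$$\theta_+[f]=\theta_+-\Delta_ff+2\langle\omega,df\rangle+\tfrac12\vartheta|df|^2 .\tag{4}$$
Here $\Delta_f$ is the Laplacian of the graph and the other coefficients are evaluated at $s=f$ (compare Roesch and Scheuer 2022). If $\mu_f$ is the area form of the graph, define $\Theta[f]$ on $S$ by $\mu\,\Theta[f]=\mu_f\,\theta_+[f]$. Thus $\Theta[0]=-q$.

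Hayward's condition holds for some surfaces in flat space-time, just as the earlier ones do. It is known that the Hawking mass can be positive there (see Mars and Soria 2015), and the following version of that observation applies to collapsing fronts. Multiplying (4) by $-\vartheta$, integrating by parts and using (1) gives
$$\int\mu_f\,\theta_-\theta_+[f]=\int\mu_f\left[(|\sigma|^2+\Phi)|df|^2-\langle d\vartheta+2\vartheta\omega,df\rangle-\vartheta\theta_+\right],$$
where $\sigma$ is the trace-free part of $\chi$. Suppose that $\sigma\ne0$ somewhere on an interior section $f_0$. Take $f=f_0+\epsilon\sin(\phi/\epsilon^2)$, with $\phi$ non-constant and supported near that point. Then the integral tends to $+\infty$ as $\epsilon\to0$. This applies to the ingoing front which ends at a non-round ellipsoid in flat space-time, where there are no closed trapped surfaces.

The remedy is to weight the average and to truncate large values of $q$. Introduce the vacuum stability operator of $S$ (see Andersson, Mars and Simon 2008),
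$$L=-\Delta+2\langle\omega,d\,\cdot\,\rangle+K+\operatorname{div}\omega-|\omega|^2,$$
and its formal adjoint $L^*$. For $p\in S$, define $r=r_p$ by
$$\Delta\log r=2\pi(\delta_p-1/A),\qquad\max r=1 .$$
Then $r$ is comparable to the distance from $p$, and $r^2$ is smooth. A *weight at $p$* is a function
$$w=r^{-\alpha}e^u,\qquad 0<\alpha<2,\quad u\in C^\infty(S),$$
such that $L^*w<0$ away from $p$. Weights always exist, as shown later. Put $\omega_*=\omega+d\log w$ and, away from $p$, $\nu=K-\operatorname{div}\omega_*$. The function $\nu$ is bounded, while $|\omega_*|$ is comparable to $1/r$ near $p$. Hence there is $m>0$ with
$$-L^*w/w=|\omega_*|^2-\nu\ge m/r^2 .\tag{5}$$

Each weight will be assigned a *cap* $\kappa>0$. It is fixed in the proof of Lemma 2, and depends only on $g$, $\omega$, $\alpha$, $m$ and a bound for $\|u\|_{C^2}$. In particular it is independent of $q$ and of $N$. A surface $S$ with $\theta_-<0$ is said to be *trapped in the mean* if, at each point $p$ where $q\le0$, there is a weight for which
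$$\int_S\mu\,w\,\min(\theta_+\theta_-,\kappa)>0 .\tag{6}$$
This is a boost-invariant property of the 2-surface. It holds vacuously for trapped surfaces.

**Theorem 1.** *If $S$ is trapped in the mean, then every collapsing front ending at $S$ contains a trapped section and a marginal section in its interior.*

This connects averaged trapping with black holes. Suppose that such a front exists and that the null convergence condition holds everywhere. If the space-time has a non-compact Cauchy surface, it is future null geodesically incomplete (Penrose 1965). If it is future asymptotically predictable from a slice whose future development contains $N$, the trapped section cannot be seen from future null infinity (Hawking and Ellis 1973, Proposition 9.2.1). Each point of $S$ lies in the causal future of that section. So *all of $S$ lies in the black hole*, including the part where the outgoing light rays are expanding.

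The proof has three steps. The first compares two sections of $N$ without any reference to the curvature between them. The auxiliary integral used here was suggested by the spinor argument of Ludvigsen and Vickers (1982) for positivity of the Bondi mass.

**Lemma 1.** *Let $f>0$ be a section of a collapsing front. There is an endomorphism field $B$ on $S$, with $\|B-1\|\le e^{\sqrt f}-1$, such that for every smooth function $\zeta>0$ and smooth vector field $V$ on $S$,*
$$\begin{aligned}\int\mu\,\frac\zeta f\,(\Theta[f]+q)\le\int\mu\,\zeta\Big[&K+\langle v+2W,\ \omega-d\log f+v+2V\rangle\\&+\tfrac12f|v+2W|^2-3|V|^2+2\operatorname{tr}(\nabla V\circ\operatorname{adj}B)\Big].\end{aligned}\tag{7}$$
*Here $v=d\log\zeta$, $W=B^TV$, and $\operatorname{adj}$ denotes the adjugate.*

*Proof.* Use the affine parameter $t=s/f$, $0\le t\le1$. In this proof, unmarked quantities refer to the leaf $t$, and the index $0$ refers to $t=0$. The initial values of $\vartheta$ and $\theta_+$ are $f$ and $-q/f$, and the initial normal 1-form is that of $S$ minus $d\log f$.

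Define $P$ by $P'=-\chi P$, $P_0=1$. It is an isometry from $g_0$ to $g$. For a local $g_0$-orthonormal frame $e_a$, put $E_a=Pe_a$ and $Z=\sum_a(\operatorname{div}E_a)E_a$. Any orthonormal frame on a surface satisfies
$$K=-\operatorname{div}Z,\qquad\nabla_YE_a=\langle Z,E_a\rangle Y-\langle Y,E_a\rangle Z .$$
Consequently
$$(\operatorname{div}E_a)'=E_a\vartheta-\operatorname{div}(\chi E_a)=\langle d\vartheta-\operatorname{div}\chi-\vartheta Z+\chi Z,\,E_a\rangle ,$$
so that $(\mu Z)'=\mu(d\vartheta-\operatorname{div}\chi)$ as vector densities. The field $H$ defined by $\mu H=\mu Z-\mu_0Z_0$ is therefore independent of the frame, and so is global. It satisfies
$$\mu K=\mu_0K_0-\mu\operatorname{div}H,\qquad(\mu(H+\omega))'=\mu(J-2\chi\omega),\tag{8}$$
$$\operatorname{div}(PV)=\langle H,PV\rangle+\operatorname{tr}(\nabla^0V\circ P).\tag{9}$$
The second equation in (8) is again between vector densities, and follows from (2), the derivatives of $\chi$ having cancelled. To check (9) at a point, choose $\nabla^0e_a=0$ there.

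Introduce the 1-forms
$$z=d\zeta,\qquad x=\zeta\,g(PV,\cdot),\qquad y=\int_t^1(z+2x)\,dt ,$$
for which $z'=0$, $x'=\chi x$ and $y'=-z-2x$. Consider
$$I(t)=\int\mu\left[\zeta\theta_++\langle y,H+\omega\rangle+\zeta^{-1}\left(\tfrac12\vartheta|y|^2+\langle y,z+2x\rangle\right)\right].$$
By (3) and (8), the first two terms have derivatives
$$\int\mu_0\zeta K_0+\int\mu\left[\langle z,H-\omega\rangle-\zeta|\omega|^2-\zeta\Pi\right],$$
$$\int\mu\left[\langle y,J-2\chi\omega\rangle-\langle z+2x,H+\omega\rangle\right].$$
For the remaining terms, use (1) and the Cayley–Hamilton identity $\chi^2=\vartheta\chi-\frac12(\vartheta^2-|\chi|^2)$ to obtain
$$(\tfrac12\mu\vartheta|y|^2)'=-\mu\left[|\chi y|^2+\tfrac12\Phi|y|^2+\vartheta\langle y,z+2x\rangle\right],$$
$$(\mu\langle y,z+2x\rangle)'=\mu\left[\vartheta\langle y,z+2x\rangle-2\langle\chi y,z+x\rangle-|z+2x|^2\right].$$
In the sum, $H$ survives only in $-2\langle x,H\rangle$. It is removed by (9), which gives
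$$\operatorname{div}x=\langle x,H+z/\zeta\rangle+\zeta\operatorname{tr}(\nabla^0V\circ P).$$
The result is
$$\begin{aligned}I'={}&\int\mu_0\zeta K_0+\int\mu\zeta\left[2\operatorname{tr}(\nabla^0V\circ P)-3|V|_0^2\right]\\&-\int\frac\mu\zeta\left[|\zeta\omega+z+x+\chi y|^2+G\left(n_-,\ \zeta^2n_+-\zeta y+\tfrac12|y|^2n_-\right)\right].\end{aligned}$$
The second argument of $G$ is future null, so the second line is non-positive.

Let $D=P^{-1}$ and $B=\int_0^1D\,dt$. Then $x=\zeta D^TV$ and $y_0=\zeta(v+2W)$. Also $\mu P=\mu_0\operatorname{adj}D$, the adjugate is linear in two dimensions, and $\mu\ge\mu_0$. Integrating $I'$ over $[0,1]$, with $H_0=0$ and $y(1)=0$, gives (7).

Finally, $D'=(D\chi D^{-1})D$, and the $g_0$-norm of $D\chi D^{-1}$ is $|\chi|$. By (1) and $\vartheta>0$, one has $\int_0^1|\chi|^2dt\le f$, so $\int_0^1|\chi|\,dt\le\sqrt f$. Gronwall's inequality gives the bound on $B$. ∎

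The second step is an averaged maximum principle. Its use of a logarithmic estimate follows the proof of the Harnack inequality by Moser (1961).

**Lemma 2.** *The cap of a weight $w$ at $p$ can be chosen so that, if (6) holds, no collapsing front ending at $S$ has a smooth section $0\le f<s_1$ with $\Theta[f]\ge0$ and $f(p)=0$.*

*Proof.* Suppose that $f$ is such a section. Constants $C$ will depend only on the quantities allowed for $\kappa$, and constants $C_\Lambda$ also on a parameter $\Lambda\ge1$. Fix a smooth function $0\le\eta\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<h\le1$, put
$$F=\frac{wf}h,\qquad\beta=\frac F{1+F},\qquad c=\eta(F/\Lambda)^2,\qquad\Psi=\int_0^Fc\,\beta^2\,\frac{dF}F .$$
Let $U$ be either $\alpha\,d\log r$ or $-\omega_*$. Lemma 1 will be applied with $\zeta=\beta$ and $V=cU$.

To begin with, replace $f$ by $f+\delta^2$, and $r^2$ by $r^2+\delta^2$ in $w$, $\omega_*$, $\nu$ and $U$. Everything is then smooth. Uniformly in small $\delta$,
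$$w\ge1/C,\qquad|\omega_*|+|U|\le C/r,\qquad|\nabla\omega_*|+|\nabla U|\le C/r^2 .$$
With $\xi=d\log F$, one has $v=(1-\beta)\xi$ and $\omega-d\log f+v=\omega_*-\beta\xi$. The bracket in (7) is thus $T+\mathcal E$, where
$$T=K+\langle v+2V,\omega_*-\beta\xi\rangle+|V|^2+2\beta^{-1}\operatorname{div}(\beta V),$$
$$\mathcal E=2\langle W-V,\omega_*-\beta\xi+2V\rangle+2\operatorname{tr}(\nabla V\circ(\operatorname{adj}B-1))+\tfrac12f|v+2W|^2 .$$

The last term of $\mathcal E$ is at most $f|v|^2+4f|W|^2$, and $f|v|^2=(h/w)\beta(1-\beta)|\xi|^2$. All terms containing $V$ or $W$ vanish unless $F\le2\Lambda$. On that set,
$$f\le C_\Lambda h,\qquad\|B-1\|\le C_\Lambda\sqrt h,\qquad\beta^2\le2\Lambda\beta(1-\beta),$$
$$|V|\le Cc/r,\qquad|\nabla V|\le Cc/r^2+C\sqrt c\,\beta|\xi|/r .$$
Therefore, everywhere,
$$\mathcal E\le C_\Lambda\sqrt h\,\left(c/r^2+\beta(1-\beta)|\xi|^2\right).$$
Call $h$ *small for $\Lambda$* if this coefficient $C_\Lambda\sqrt h$ is at most $\frac12\min(1,m)$, and assume that it is.

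Since $\beta v=d\beta$ and $c\beta^2\xi=d\Psi$, integration by parts gives
$$\int\mu\beta T=\int\mu\left[\beta\nu-\beta^2(1-\beta)|\xi|^2+\beta\left(2c\langle U,\omega_*\rangle+c^2|U|^2\right)+2\Psi\operatorname{div}U\right].$$
Now $c^2\le c$ and $\beta^2(1-\beta)|\xi|^2\ge|d\beta|^2$, so (7) yields
$$\begin{aligned}\frac1h\int\mu w(1-\beta)(\Theta[f]+q)\le\int\mu\Big[&\beta\nu-\tfrac12|d\beta|^2+2\Psi\operatorname{div}U\\&+\beta c\left(|U+\omega_*|^2-|\omega_*|^2+\frac m{2r^2}\right)\Big].\end{aligned}$$

Let $\delta\to0$. The original $f$ is smooth and non-negative and vanishes at $p$, so $\beta,\Psi\le F=O(r^{2-\alpha})$. Every term except $|d\beta|^2$ is therefore dominated by a multiple of the integrable function $r^{-\alpha}$, and that term is lower semicontinuous. Hence the inequality holds at $\delta=0$, with $\beta\in H^1(S)$ and with divergences taken away from $p$.

Since $(1-\beta)q\ge\min(q,\kappa)-\kappa\beta$ and $\Theta[f]\ge0$, condition (6) makes the left side exceed $-(\kappa/h)\int\mu w\beta$. Together with (5), this gives
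$$\int\mu\left[\tfrac12|d\beta|^2+\frac{m\beta c}{2r^2}-\beta(1-c)\nu-\beta c|U+\omega_*|^2-2\Psi\operatorname{div}U\right]<\frac\kappa h\int\mu w\beta .\tag{10}$$
This inequality will be used twice.

First take $U=\alpha\,d\log r$, $\Lambda>1$, and $h=h_1$ small for $\Lambda$, and suppose that $\kappa\le h_1$. Then $U+\omega_*=\omega+du$ is bounded and $\operatorname{div}U=-2\pi\alpha/A$. So (10) gives $\int\mu\Psi\le C$, independently of $\Lambda$. Since $\Psi\ge\frac14\log\Lambda$ where $F\ge\Lambda$,
$$\operatorname{area}\{wf\ge\Lambda h_1\}\le C/\log\Lambda .\tag{11}$$

Next take $U=-\omega_*$, with cut-off parameter $1$ and with $h=h_2$ small for $1$. Then $\operatorname{div}U=\nu-K$ is bounded, $1-c\le2\beta$ and $\Psi\le\frac92\beta^2$. Also $1/C\le w\le C/r^2$. Hence there are constants $a,a'>0$ such that the integrand on the left of (10) is at least
$$\tfrac12|d\beta|^2+w(2a\beta-a'\beta^2).$$
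If $\kappa\le ah_2$, the function $b=\max(\beta-a/(2a'),0)$ therefore satisfies
$$\tfrac12\int\mu|db|^2<\int\mu w(a'\beta^2-a\beta)\le a'\int\mu wb^2 .\tag{12}$$

Where $b>0$, one has $wf\ge h_2\beta>ah_2/(2a')$. If $\Lambda h_1\le ah_2/(2a')$, then (11) bounds the area of this set by $C/\log\Lambda$. For large $\Lambda$, $b$ thus vanishes on at least half of $S$, and the Poincaré–Sobolev inequality bounds each finite $L^k$ norm of $b$ by a multiple of $\|db\|_2$. Choose $j>1$ with $j\alpha<2$, and let $j'$ be its conjugate exponent. Hölder's inequality gives
$$\int\mu wb^2\le\|w\|_j\,(\operatorname{area}\{b>0\})^{1/(2j')}\,\|b\|_{4j'}^2\le C(\log\Lambda)^{-1/(2j')}\int\mu|db|^2 .$$
This contradicts (12) once $\Lambda$ is large.

The constants are chosen in the following order. First fix $h_2$, $a$ and $a'$. Then fix $\Lambda$ large enough for the last step. Then fix $h_1\le ah_2/(2a'\Lambda)$, small for $\Lambda$. Finally put $\kappa=\min(h_1,ah_2)$. None of these depends on $f$, $q$ or $N$. ∎

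The third step uses Lemma 2 in place of an inner barrier.

*Proof of Theorem 1.* Write $f=s_1\phi$ and fix a constant $\lambda>\max|q|$. Deform the equation $\Theta=0$ in two stages. The first is
$$\Theta[s_1\phi]-\tau\lambda(1-\phi)=0,\qquad0\le\tau\le1 .$$
The second interpolates linearly between the operator at $\tau=1$ and $-\Delta\phi+\phi-\frac12$. By (4), all these equations have the form
$$-a^{ij}(\cdot,\phi)\nabla_i\nabla_j\phi+Q(\cdot,\phi,d\phi)=0,$$
with $a^{ij}$ smooth and positive definite, and $Q$ a quadratic polynomial in $d\phi$ with smooth coefficients. They can be put in divergence form with the same quadratic growth. For such equations, a bound on $|\phi|$ gives a $C^{1,\gamma}$ bound for some $\gamma>0$ (Ladyzhenskaya and Ural'tseva 1968, Chapter 4). So the solutions with $0\le\phi\le1$ lie inside a fixed ball of $C^{1,\gamma}$, and are smooth by Schauder theory. This bound may depend on $N$, but its size plays no role.

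No such solution attains the value $1$, since at that maximum $\Theta[f]\ge\Theta[s_1]>0$, which makes each operator positive. At a zero $p$ of $\phi$, one has $\Theta[f]\le-q(p)<\lambda$. In the second stage this makes the operator negative, which is impossible. In the first stage $\Theta[f]\ge0$ everywhere, so $q(p)\le0$, and then (6) and Lemma 2 give a contradiction. Thus $0<\phi<1$ throughout the deformation.

The solutions are the fixed points of the compact map $\phi\mapsto\psi$ in $C^{1,\gamma}$ defined by
$$-a^{ij}(\cdot,\phi)\nabla_i\nabla_j\psi+\psi=\phi-Q(\cdot,\phi,d\phi).$$
The associated Leray–Schauder degree, on the part of a large ball where $0<\phi<1$, is constant along the deformation. At the end the map is the constant $\frac12$, so the degree is $1$. Hence $\Theta[f]=0$ has an interior solution. The degree is stable under small perturbations, so $\Theta[f]=-\epsilon$ also has one for small $\epsilon>0$. Since $\theta_-<0$ on $N$, these sections are marginal and trapped respectively. ∎

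It remains to construct weights and to see how much is lost in (6). Let $\lambda_1$ be the principal eigenvalue of $L$, and call $S$ *stable* if $\lambda_1>0$. Dividing the eigenvalue equation by the positive eigenfunction and integrating shows that a stable surface is a sphere. Write $q^\pm=\max(\pm q,0)$ and $q_\kappa=\min(q,\kappa)$.

**Theorem 2.** *Fix $g$, $\omega$ and an exponent $1<j<\infty$.*

*(i) There are constants $\kappa,C>0$ such that $S$ is trapped in the mean whenever*
$$\int_S\mu\,\min(q^+,\kappa)>C\,\|q^-\|_j .\tag{13}$$

*(ii) If $S$ is stable, then for every $\epsilon>0$ there is $\kappa>0$ such that $S$ is trapped in the mean whenever $L^{-1}q_\kappa>\epsilon\|q_\kappa\|_j$ on $S$.*

*(iii) Let $S$ be stable and $q=\tau q_0$, with $q_0$ a fixed smooth function and $\tau>0$ sufficiently small. If $L^{-1}q_0>0$ everywhere, then $S$ is trapped in the mean. If $L^{-1}q_0<0$ somewhere, then $(g,\omega,q)$ are the final data of a vacuum collapsing front with no trapped or marginal section.*

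*Proof.* Take $\lambda>\max(0,-\lambda_1)$, and let $\Gamma_\lambda(p,\cdot)$ be the kernel of $(L+\lambda)^{-1}$. It is bounded below by a positive constant and has a logarithmic pole at $p$. Elsewhere it is smooth, with $L^*\Gamma_\lambda=-\lambda\Gamma_\lambda<0$.

Let $M(a,b)$ be the average of $\max(ta,b)$ over $t$, for a smooth probability density of mean $1$ supported in $(\frac12,2)$. On positive arguments, $M$ is smooth, convex, non-decreasing and homogeneous of degree one. It equals $\max(a,b)$ unless $\frac12<a/b<2$, and $b\le M\le a+b$. For positive functions $a,b$, convexity and homogeneity give
$$L^*M(a,b)\le M_a\,L^*a+M_b\,L^*b .$$
Choose $\alpha$ with $\alpha j'<2$, where $j'$ is conjugate to $j$. Since $L^*r^{-\alpha}<0$ near $p$, the function
$$w_p=M\left(\delta r_p^{-\alpha},\,\Gamma_\lambda(p,\cdot)\right)$$
is a weight at $p$ for small $\delta>0$. It equals $\delta r_p^{-\alpha}$ on a neighbourhood of $p$ of uniform size. The bounds on $u$ and $m$ are therefore uniform in $p$, and one cap serves for all $p$.

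These weights are uniformly bounded below and uniformly bounded in $L^{j'}$, so Hölder's inequality gives (i). If $S$ is stable, then $\Gamma_\lambda-\Gamma_0=O(\lambda)$ uniformly, by the resolvent identity. Taking $\lambda$ and then $\delta$ small makes $\|w_p-\Gamma_0(p,\cdot)\|_{j'}\le\epsilon$ for all $p$. This gives (ii), and hence the first claim in (iii), because $q_\kappa=q$ for small $\tau$.

For the second claim, take the shear-free metrics $(1+s/2)^2g$ for $s>-2$. They satisfy (1) in vacuum. Solve (2) and (3) in vacuum with the given initial values. Then $\Theta[f]=\Theta_0[f]-q$, where $\Theta_0$ is independent of $q$, vanishes at $f=0$, and has linearisation $L$ there. By the implicit function theorem, for small $\tau$ and small constants $k$, the equation $\Theta[f]=k$ has solutions
$$f_k=\tau L^{-1}q_0+kL^{-1}1+O(\tau^2+k^2).$$
They increase with $k$, since $L^{-1}1>0$. Fix a small $k_1>0$. For small $\tau$, the section $s_1=f_{k_1}$ is positive and untrapped, while $f_0$ is negative somewhere.

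Given any section $0\le f\le s_1$, the least $k\in[0,k_1]$ with $f\le f_k$ is therefore positive. At a point of contact, $\Theta[f]\ge\Theta[f_k]=k>0$. So no section is trapped or marginal.

To realise this front in a space-time, supplement it by vacuum data on a short transverse null hypersurface issuing from $S$ to the past. Smooth solutions of the vacuum constraints on two null hypersurfaces meeting in a sphere have a vacuum development in a one-sided neighbourhood of their union (Luk 2012). The front then lies on the boundary of a vacuum region. ∎

As an example, take the unit sphere with $\omega=0$, so that $L=1-\Delta$. Let $q=\tau(1+k\cos\psi)$, where $\psi$ is the polar angle and $k\ge0$. This surface is trapped only for $k<1$, and satisfies Hayward's condition for every $k$. Since $L^{-1}q=\tau(1+\frac k3\cos\psi)$, the true threshold for small $\tau$ is $k=3$. Below it every collapsing front contains a trapped surface, and above it some do not.

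Hayward's condition reads $\int\mu q^+>\|q^-\|_1$. Apart from the constant, (13) differs from it by the exponent and the cap, and both changes are necessary. For the exponent, let $q_0$ be $1$ minus a narrow bump of small fixed integral on a stable surface. Since $\Gamma_0$ is unbounded, $L^{-1}q_0$ is negative at the bump once it is narrow enough. By (iii), no choice of $\kappa$ and $C$ makes (13) sufficient for a trapped section when $j=1$.

For the cap, use the vacuum front above, over the unit sphere with $\omega=0$. In terms of $R=1+f/2$,
$$\Theta=2R(1-\Delta\log R)-2-q .$$
Let $\rho=\sin^2(\psi/2)+\delta^2$, so that $\Delta\log\rho=-1+\delta^2(1+\delta^2)/\rho^2$, and take
$$q=-1+\tfrac14\delta^2\rho^{-9/4}.$$
For small $\delta$ and $\frac34\le k\le2$, the sections $R=k\rho^{-1/4}$ have
$$\Theta\ge\left(\tfrac32k\rho^{-1/4}-1\right)+\left(\tfrac12k-\tfrac14\right)\delta^2\rho^{-9/4}>0 .$$
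The section $k=2$ has $R>1$ and serves as the past boundary, while the section $k=\frac34$ has $R<1$ somewhere. The same contact argument excludes trapped and marginal sections. Yet $q^-\le1$, and $\int\mu q^+\to\infty$ as $\delta\to0$.

Averaged trapping, in the sense of (6), thus has the same consequences for incompleteness and visibility as pointwise trapping, for any surface which ends a collapsing front. The marginal section of Theorem 1 has area greater than $A$, so any isoperimetric bound on its area also applies to $S$. Two questions are not settled here. The cap has not been optimised, and the criterion has been shown to be sharp only in the nearly marginal limit. The front has also been assumed free of caustics, and it remains to be seen whether this can be relaxed.
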